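\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal W}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cut}{{\backslash \backslash}}
\newcommand{\bdy}{\partial}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title{Geometrically maximal knots and graph minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Champanerkar, Kofman and Purcell proved that alternating links which converge to the infinite square weave, and contain no cycle of tangles, have asymptotically the largest possible volume per crossing. We give a short proof, which also removes the condition on tangles. We bound the volume of a link below by a simplicial volume that cannot increase on passing to a minor of the Tait graph. A square grid has a minor for which this quantity is found by counting regular ideal octahedra.
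\end{abstract}

\maketitle

\section{Introduction}

A basic problem in knot theory is to read the geometry of a link complement from a diagram. For a hyperbolic link $K$ with crossing number $c(K)$, a decomposition due to D.~Thurston gives
\begin{equation}\label{eq:upper}
\vol(K) \: \leq \: \voct\, c(K),
\end{equation}
where $\voct\approx 3.66386$ is the volume of a regular ideal octahedron (see \cite{Adams}). Champanerkar, Kofman and Purcell \cite{CKP} call a sequence of links with $c(K_n)\to\infty$ \emph{geometrically maximal} if $\vol(K_n)/c(K_n)\to\voct$, and \emph{diagrammatically maximal} if $2\pi\log\det(K_n)/c(K_n)\to\voct$. Their examples approximate the \emph{infinite weave} $\W$, the alternating link whose projection graph $G(\W)$ is the square lattice. In this paper, we give a simpler proof that such sequences are geometrically maximal.

We write $G(K)$ for the projection graph of a diagram $K$, and $|H|$ for the number of vertices of a graph $H$.

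\begin{define}\label{def:folner}
For a finite subgraph $H\subset G(\W)$, let $\bdy H$ be the set of vertices of $H$ that meet an edge of $G(\W)$ not in $H$. Finite subgraphs $G_n\subset G(\W)$ form a \emph{F{\o}lner sequence} if $|\bdy G_n|/|G_n|\to 0$.
\end{define}

For induced subgraphs, this is the boundary used in \cite{CKP}. (Missing edges must be excluded or counted, since otherwise $G_n$ could consist mostly of a long path.) In \cite{CKP} the $G_n$ are also connected, nested and exhaustive, which we will not need.

\begin{theorem}\label{thm:geommax}
Let $K_n$ be alternating diagrams of hyperbolic links. Suppose that
\begin{enumerate}
\item $G(K_n)$ contains a copy of $G_n$, where $G_n$ is a F{\o}lner sequence for $G(\W)$, and
\item $|G_n|/c(K_n)\to 1$.
\end{enumerate}
Then $\displaystyle\lim_{n\to\infty}\frac{\vol(K_n)}{c(K_n)}=\voct$.
\end{theorem}

This is \cite[Theorem~1.4]{CKP}, without its further hypothesis that the diagrams contain no cycle of tangles. We deduce it from an explicit bound. Let $\Gamma_m$ be the square grid graph with $m$ rows and $m$ columns of vertices.

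\begin{theorem}\label{thm:grid}
Let $K$ be an alternating diagram of a hyperbolic link, and let $m\geq 3$. If a Tait graph of $K$ contains $k$ vertex-disjoint copies of $\Gamma_m$, then
\[ \vol(K) \: \geq \: 2k\,(m-2)^2\,\voct. \]
\end{theorem}

Each copy of $\Gamma_m$ accounts for $2m(m-1)$ crossings, so for large $m$ each of these crossings contributes nearly $\voct$. Counting the same grids also recovers the companion result \cite[Theorem~1.5]{CKP}, which we include for completeness.

\begin{theorem}\label{thm:diagmax}
Let $K_n$ be alternating diagrams of non-split links that satisfy {\rm (1)} and {\rm (2)}. Then $\displaystyle\lim_{n\to\infty}\frac{2\pi\log\det(K_n)}{c(K_n)}=\voct$.
\end{theorem}

\subsection{The proof and earlier work}
The proof in \cite{CKP}, whose ideas are credited there to Agol, has two parts. The first cuts and doubles the link complement along each checkerboard surface in turn, applying the inequality of Agol, Storm and Thurston \cite{AST}. A classification of essential annuli, building on \cite{Lackenby}, determines the guts at both stages and produces a right-angled hyperbolic polyhedron. The second part estimates the volume of that polyhedron using rigidity of circle patterns \cite{He, Atkinson}.

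We keep the two doublings and the inequality of \cite{AST}, but we never determine the guts or give the checkerboard polyhedron a hyperbolic structure. The doublings produce a manifold $Y(G)$, which makes sense for any plane graph $G$, and we work only with its simplicial volume. Deleting or contracting an edge of $G$ is a Dehn filling of $Y(G)$. So we may discard everything outside the grids, and then contract each grid until its manifold is a union of regular ideal octahedra. This makes the analysis of annuli, bigons and tangles unnecessary, and it replaces the circle pattern argument entirely.

Several ingredients have precedents. Proposition~\ref{prop:double} is in substance the right-angled volume bound of \cite[Theorem~5.3]{CKPright}, proved there by determining the guts for all hyperbolic alternating links; we give a direct proof. Bridgeman \cite{Bridgeman} observed that pinching together two edges of a right-angled ideal polyhedron corresponds to Dehn drilling. Lemma~\ref{lem:minor}(a) is his observation, applied to graphs that need not come from hyperbolic polyhedra. Related volume comparisons appear in \cite{Inoue, Belletti}, and Milizia \cite{Milizia} connects the simplicial volume of closed reflection manifolds with graph minors. Our octahedra come from the hyperbolic structure on the weave in \cite[Section~3]{CKP}. Finally, weaving knots are treated separately in \cite{CKPweaving}, and particular geometrically maximal sequences with cycles of tangles were constructed by Burton \cite{Burton}.

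\subsection{Organization}
In Section~\ref{sec:grids}, we find grids in the Tait graphs and prove Theorem~\ref{thm:diagmax}. In Section~\ref{sec:minors}, we define $Y(G)$ and estimate its simplicial volume. Section~\ref{sec:double} compares $Y(G)$ with the link complement, and Section~\ref{sec:max} completes the proofs of Theorems~\ref{thm:grid} and~\ref{thm:geommax}. All diagrams are connected and lie on $S^2$. They need not be reduced, and the proofs are unchanged if $c(K)$ is read as the number of crossings in the given diagram.

\section{Grids and spanning trees}\label{sec:grids}

In this section, we translate the F{\o}lner condition into a statement about Tait graphs. Checkerboard color the regions of $K$ blue and red. The \emph{Tait graph} $G_K$ is the plane graph with a vertex for each blue region and an edge for each crossing. Either color class may be chosen as blue.

It is convenient to draw $G(\W)$ diagonally. Its vertices are the points $(x,y)\in\ZZ^2$ with $x\equiv y \pmod 2$, and $(x,y)$ is joined to $(x\pm1,y\pm1)$. The other points of $\ZZ^2$ are the centers of its squares.

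\begin{lemma}\label{lem:pack}
Suppose $G(K)$ contains a copy of a finite subgraph $H\subset G(\W)$, and let $m\geq 3$. Then $G_K$ contains $k$ vertex-disjoint copies of $\Gamma_m$, all of whose vertices have degree four in $G_K$, where
\[ |H|-8m^2|\bdy H| \: \leq \: 2m^2k \: \leq \: |H|. \]
\end{lemma}

\begin{proof}
Partition $\ZZ^2$ into $2m\times 2m$ tiles, each containing $2m^2$ vertices of $G(\W)$. Enlarge each tile by a margin of width $3$. Call a tile \emph{good} if all vertices of $G(\W)$ in its enlargement lie in $H-\bdy H$, and let $k$ be the number of good tiles. The vertices in an enlarged tile span a connected graph. So if a tile meets $H$ and is not good, its enlargement meets $\bdy H$. Since $m\geq3$, a vertex lies in at most four enlarged tiles. The bounds on $k$ follow.

Let $C$ be the $4$--cycle around a square centered in a good tile. The eight other edges of $G(K)$ at $C$ all end on the surrounding $12$--cycle, which lies in $H$ and is disjoint from $C$. So these edges lie on one side of $C$ in $S^2$. As $K$ is connected, the other side is a region of $K$.

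Two of these regions have opposite colors if their squares share an edge, and occupy opposite corners of a crossing if their squares share just a vertex. Hence the blue regions of a good tile are exactly those with one of the two parities of $x$, and they give a copy of $\Gamma_m$ in $G_K$. Different tiles give different regions.
\end{proof}

Now fix $m\geq 3$. Under hypotheses (1) and (2) of Theorem~\ref{thm:geommax}, Lemma~\ref{lem:pack} with $H=G_n$ provides $k_n$ grids in $G_{K_n}$, where
\begin{equation}\label{eq:count}
\lim_{n\to\infty}\frac{k_n}{c(K_n)}=\frac{1}{2m^2}.
\end{equation}
This is our only use of those hypotheses. The rest of this section is not needed for Theorem~\ref{thm:geommax}.

\begin{proof}[Proof of Theorem~\ref{thm:diagmax}]
The determinant of an alternating link is the number of spanning trees of its Tait graph. If $\tau_m$ is the number of spanning trees of $\Gamma_m$, then $m^{-2}\log\tau_m\to\voct/\pi$; see \cite{Lyons, ShrockWu}, noting that $\voct$ is four times Catalan's constant. We claim that
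\[ \tau_m^{k_n} \: \leq \: \det(K_n) \: \leq \: \big(m^{8m}\tau_m\big)^{k_n}\; 2^{\,c(K_n)-2m(m-1)k_n}. \]

Any choice of spanning trees in the grids extends to a spanning tree of $G_{K_n}$, which gives the lower bound. Conversely, a spanning tree of $G_{K_n}$ meets each grid in a forest. Every component of this forest reaches the border of the grid, because the inner vertices have no other edges. So the forest is a spanning tree of $\Gamma_m$ with at most $4m$ edges removed, leaving at most $m^{8m}\tau_m$ possibilities. Outside the grids, loops and bridges offer no choice. The other edges of $G_{K_n}$ are the crossings of a reduced alternating diagram, so there are $c(K_n)$ of them in total \cite[Chapter~5]{Lickorish}. This gives the upper bound.

By \eqref{eq:count}, every limit point of $\log\det(K_n)/c(K_n)$ lies within $(4\log m+\log 2)/m$ of $(\log\tau_m)/2m^2$. Let $m\to\infty$.
\end{proof}

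\section{Graph minors and ideal octahedra}\label{sec:minors}

In this section, we attach a $3$--manifold to each plane graph, and show that grids force its simplicial volume to be large.

For a compact orientable $3$--manifold $N$ whose boundary is a union of tori, let $\|N\|$ be the simplicial volume of $(N,\bdy N)$. Let $\vtet$ be the volume of a regular ideal tetrahedron. We use the following standard facts \cite{Gromov, Soma, Thurston}; see also \cite[Chapter~7]{Frigerio}.
\begin{itemize}
\item[(S1)] If the interior of $N$ is hyperbolic of finite volume, then $\vtet\|N\|=\vol(N)$. If $N$ is Seifert fibered, then $\|N\|=0$.
\item[(S2)] If disjoint tori cut $N$ into pieces $N_i$, then $\|N\|\leq\sum\|N_i\|$, with equality when the tori are incompressible. In particular, Dehn filling does not increase simplicial volume.
\item[(S3)] Simplicial volume is additive under disjoint union and connected sum.
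\end{itemize}

\begin{define}\label{def:Y}
Let $G\subset S^2$ be a nonempty finite graph, possibly disconnected. Thicken its vertices to disks and its edges to rectangles. Color the disks blue, leave the rectangles uncolored, and color the rest of $S^2$ red. Let $P(G)$ be the $3$--ball with this pattern on its boundary. The colored regions are its \emph{faces}, and its \emph{edges} are the curves where blue meets red.

Double $P(G)$ along its blue faces, and then double the result along the red faces. This gives a compact orientable $3$--manifold $Y(G)$, made of four copies of $P(G)$. The four copies of each rectangle form a boundary torus.
\end{define}

Note that $P(G_K)$ is the checkerboard polyhedron of $K$, with its ideal vertices truncated.

\begin{lemma}\label{lem:minor}
Let $G$ be a plane graph.
\begin{enumerate}
\item[(a)] If $G'$ is obtained from $G$ by deleting an edge or contracting a non-loop edge, then $\|Y(G')\|\leq\|Y(G)\|$.
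\item[(b)] If $G$ has components $G^1,\dots,G^r$, then $\|Y(G)\|=\sum\|Y(G^i)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We obtain $P(G')$ from $P(G)$ by coloring one rectangle: red for a deletion, and blue for a contraction. Let $\alpha$ be an arc across this rectangle, joining the two sides that border the other color. Then $\alpha$ lies in a face of $P(G')$ and ends on edges, so its copies form a simple closed curve in $Y(G')$. Removing a neighborhood of $\alpha$ from $P(G')$ gives back $P(G)$. Hence $Y(G)$ is the exterior of this curve, and $Y(G')$ is a Dehn filling of $Y(G)$. Apply (S2).

(b) If $G$ is disconnected, a circle in a red face separates it into nonempty graphs $G'$ and $G''$. The circle bounds a disk in $P(G)$, whose four copies form two spheres in $Y(G)$. Cutting along these spheres and capping off with balls gives $Y(G')\sqcup Y(G'')$. Thus $Y(G)\cong Y(G')\,\#\,Y(G'')\,\#\,(S^1\times S^2)$. Apply (S3) and induction.
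\end{proof}

For $m\geq3$, the grid $\Gamma_m$ is a subdivision of a $3$--connected graph. By Whitney's theorem its embedding in $S^2$ is unique up to homeomorphism, so $Y(\Gamma_m)$ is well defined.

\begin{lemma}\label{lem:oct}
For $m\geq 3$, we have $\vtet\|Y(\Gamma_m)\|\geq 4(m-2)^2\,\voct$.
\end{lemma}

\begin{proof}
Put $\ell=m-2$. In the upper half-space model of $\HH^3$, take the region above the square $[0,2\ell]^2$. Remove the open half-balls of radius $1$ centered at the integer points $(x,y)$ of this square with $x+y$ odd, and call the result $Q$. The part of $Q$ above each square $[2i,2i+2]\times[2j,2j+2]$ is a regular ideal octahedron, with vertices at the four corners, the center, and $\infty$. So $\vol(Q)=\ell^2\,\voct$.

The faces of $Q$ lie on the hemispheres and on four vertical walls. Hemispheres that cross have centers at distance $\sqrt2$, and a wall crosses only those hemispheres whose centers it contains. So $Q$ is a right-angled ideal polyhedron. Color blue the hemispheres with $x$ even and the walls $y=0$ and $y=2\ell$, and color the other faces red. This is a checkerboard coloring.

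Truncating the ideal vertices of $Q$ gives $P(T)$, where the graph $T$ has a vertex for each blue face and an edge for each ideal vertex. The blue hemispheres form a grid in $T$ with $\ell$ rows and $\ell+1$ columns. One blue wall is joined to every vertex of the top row, the other to every vertex of the bottom row, and the two walls are joined through $\infty$. Since $Q$ is right-angled, its four copies give the interior of $Y(T)$ a complete hyperbolic structure. By (S1), $\vtet\|Y(T)\|=4\ell^2\,\voct$.

Finally, $T$ is a minor of the plane graph $\Gamma_{\ell+2}$. Delete the horizontal edges meeting the last column, except those in the top and bottom rows. Then contract each of these two rows to a vertex, and the last column to a single edge. The result follows from Lemma~\ref{lem:minor}(a).
\end{proof}

\section{Doubling and lower volume bounds}\label{sec:double}

In this section, we bound the volume of an alternating link below in terms of $\|Y(G_K)\|$. For a properly embedded surface $\Sigma\subset N$, let $N\cut\Sigma$ be $N$ cut open along $\Sigma$. Let $D(N\cut\Sigma)$ be its double along the part of the boundary that comes from $\Sigma$.

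\begin{theorem}[{Agol--Storm--Thurston \cite[Theorem~9.1]{AST}}]\label{thm:AST}
Let $N$ be a compact orientable $3$--manifold whose interior is hyperbolic of finite volume. Let $\Sigma$ be a properly embedded $\pi_1$--injective surface, possibly one-sided, with no sphere, projective plane or disk components. Then $\|D(N\cut\Sigma)\|\leq 2\|N\|$.
\end{theorem}

Our first double need not be hyperbolic. The following routine extension lets us proceed without finding its geometric pieces.

\begin{lemma}\label{lem:JSJ}
Let $N$ be a compact, orientable, irreducible $3$--manifold bounded by tori. Let $\Sigma$ be a properly embedded, two-sided, $\pi_1$--injective surface, no component of which is closed, a disk, or boundary parallel. Then $\|D(N\cut\Sigma)\|\leq 2\|N\|$.
\end{lemma}

\begin{proof}
By the JSJ and hyperbolization theorems \cite[Chapter~1]{AFW}, a family $\mathcal T$ of incompressible tori cuts $N$ into hyperbolic and Seifert fibered pieces $N_i$. Isotope $\Sigma$ to meet $\mathcal T$ transversely in as few curves as possible. By the usual innermost disk argument, these curves are essential in both $\Sigma$ and $\mathcal T$. So each $\Sigma_i=\Sigma\cap N_i$ is $\pi_1$--injective and has no disk or closed components. It contains no annulus parallel into $\mathcal T$, by minimality, and none parallel into $\bdy N$, by hypothesis.

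If $N_i$ is hyperbolic, then $\|D(N_i\cut\Sigma_i)\|\leq2\|N_i\|$ by Theorem~\ref{thm:AST}. If $N_i$ is Seifert fibered, then $\Sigma_i$ can be isotoped to be vertical or horizontal \cite[Section~1.2]{Hatcher}. In the vertical case the fibration extends over the double. In the horizontal case $N_i\cut\Sigma_i$ is an $I$--bundle, whose double is a circle bundle. Either way $\|D(N_i\cut\Sigma_i)\|=0$.

The surface $\Sigma$ cuts $\mathcal T$ into annuli and tori. These double to tori, which cut $D(N\cut\Sigma)$ into the manifolds $D(N_i\cut\Sigma_i)$. Using both parts of (S2),
\[ \|D(N\cut\Sigma)\| \: \leq \: \sum\|D(N_i\cut\Sigma_i)\| \: \leq \: 2\sum\|N_i\| \: = \: 2\|N\|. \qedhere \]
\end{proof}

A diagram is \emph{prime} if no circle meeting it transversely in just two edge points has crossings on both sides. The next lemma is the familiar nonpositive curvature argument for the Dehn complex of an alternating link (see \cite{Wise}), which does not depend on the gluing maps.

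\begin{lemma}\label{lem:injective}
Let $K$ be a reduced prime diagram. Suppose a $3$--manifold $N$ is obtained from copies of $P(G_K)$ by gluing all faces in pairs, preserving colors and edges, with four polyhedra around each edge. Then the surface formed by the faces of either color is $\pi_1$--injective in $N$.
\end{lemma}

\begin{proof}
Let $X\subset N$ be the dual square complex, with a vertex for each polyhedron, an edge for each pair of glued faces, and a square for each edge class. Pushing in from the rectangles deformation retracts $N$ onto $X$. It retracts each of the two surfaces onto a union of hyperplanes of $X$.

The link of each vertex of $X$ is the planar dual of $G(K)$. This graph is bipartite, and it has no multiple edges because $K$ is prime. So it has no cycle of length less than four, and $X$ is nonpositively curved by Gromov's link condition. Hyperplanes are locally convex, and hence $\pi_1$--injective \cite[Chapters~II.4 and~II.5]{BH}.
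\end{proof}

\begin{prop}\label{prop:double}
If $K$ is a reduced, prime, alternating diagram of a hyperbolic link, then
\[ \vol(K) \: \geq \: \tfrac12\,\vtet\,\|Y(G_K)\|. \]
\end{prop}

\begin{proof}
The link exterior $M$ is obtained from two copies $P^+$ and $P^-$ of $P(G_K)$ by gluing each face of $P^+$ to the corresponding face of $P^-$ with a rotation, so that edges are identified in fours \cite{MenascoPoly}. The blue faces form a checkerboard surface $B$. It is $\pi_1$--injective by Lemma~\ref{lem:injective}, and is not a disk since the link is nontrivial. Put $N=D(M\cut B)$. By Theorem~\ref{thm:AST},
\[ \|N\| \: \leq \: 2\|M\|. \]

Now $M\cut B$ consists of $P^+$ and $P^-$ glued along their red faces, so it is a handlebody. We doubled it along a $\pi_1$--injective surface, so $N$ is irreducible. The manifold $N$ is bounded by tori, and is made of two copies each of $P^+$ and $P^-$, with four polyhedra around each edge.

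Let $R\subset N$ be the surface formed by the red faces. It is $\pi_1$--injective by Lemma~\ref{lem:injective}. It cuts $N$ into two pieces, namely the doubles of $P^+$ and of $P^-$ along their blue faces. Each component of $R$ has one piece on each side, and is the double of a red face along its edges. Because $K$ is reduced, there are at least two red faces, each with at least two edges. So each component of $R$ is two-sided, has at least two boundary circles, and is nonseparating, hence not boundary parallel. Thus Lemma~\ref{lem:JSJ} applies to $R$.

By Definition~\ref{def:Y}, doubling the two pieces along their red faces gives two copies of $Y(G_K)$. Therefore
\[ 2\|Y(G_K)\| \: = \: \|D(N\cut R)\| \: \leq \: 2\|N\| \: \leq \: 4\|M\|, \]
and $\vtet\|M\|=\vol(K)$ by (S1).
\end{proof}

\section{Geometrically maximal knots}\label{sec:max}

We now combine these results to prove the volume theorems stated in the introduction.

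\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Untwisting nugatory crossings deletes the loops of $G_K$ and contracts its bridges. The resulting reduced alternating diagram is prime, by Menasco's theorem that a reduced alternating diagram of a prime link is prime \cite{Menasco}. Its Tait graph therefore has no cut vertex. So $G_K$ has just one block other than loops and bridges, and that block is the new Tait graph. It contains all the grids, since they are $2$--connected. Hence we may assume that $K$ is reduced and prime.

Delete every edge of $G_K$ outside the grids, leaving $k$ copies of $\Gamma_m$ and some isolated vertices. By Proposition~\ref{prop:double}, Lemma~\ref{lem:minor} and Lemma~\ref{lem:oct}, in that order,
\[ \vol(K) \: \geq \: \tfrac12\,\vtet\|Y(G_K)\| \: \geq \: \tfrac12\,k\,\vtet\|Y(\Gamma_m)\| \: \geq \: 2k\,(m-2)^2\,\voct. \qedhere \]
\end{proof}

\begin{named}{Theorem~\ref{thm:geommax}}
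Let $K_n$ be alternating diagrams of hyperbolic links. Suppose that
\begin{enumerate}
\item $G(K_n)$ contains a copy of $G_n$, where $G_n$ is a F{\o}lner sequence for $G(\W)$, and
\item $|G_n|/c(K_n)\to 1$.
\end{enumerate}
Then $\displaystyle\lim_{n\to\infty}\frac{\vol(K_n)}{c(K_n)}=\voct$.
\end{named}

\begin{proof}
Fix $m\geq3$. Theorem~\ref{thm:grid} and equation~\eqref{eq:count} give
\[ \liminf_{n\to\infty}\frac{\vol(K_n)}{c(K_n)} \: \geq \: \lim_{n\to\infty}\frac{2k_n(m-2)^2}{c(K_n)}\,\voct \: = \: \Big(1-\frac2m\Big)^2\voct. \]
Since $m$ is arbitrary, the lower limit is at least $\voct$. The upper limit is at most $\voct$ by \eqref{eq:upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C.~Adams, \emph{Triple crossing number of knots and links}, J. Knot Theory Ramifications \textbf{22} (2013), 1350006.

\bibitem{AST} I.~Agol, P.~A. Storm, and W.~P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

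\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Atkinson} C.~K. Atkinson, \emph{Volume estimates for equiangular hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. \textbf{9} (2009), 1225--1254.

\bibitem{Belletti} G.~Belletti, \emph{The maximum volume of hyperbolic polyhedra}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1125--1153.

\bibitem{Bridgeman} M.~Bridgeman, \emph{Bounds on volume increase under Dehn drilling operations}, Proc. London Math. Soc. \textbf{77} (1998), 415--436.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Burton} S.~D. Burton, \emph{The spectra of volume and determinant densities of links}, Topology Appl. \textbf{211} (2016), 38--55.

\bibitem{CKP} A.~Champanerkar, I.~Kofman, and J.~S. Purcell, \emph{Geometrically and diagrammatically maximal knots}, J. London Math. Soc. \textbf{94} (2016), 883--908.

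\bibitem{CKPweaving} A.~Champanerkar, I.~Kofman, and J.~S. Purcell, \emph{Volume bounds for weaving knots}, Algebr. Geom. Topol. \textbf{16} (2016), 3301--3323.

\bibitem{CKPright} A.~Champanerkar, I.~Kofman, and J.~S. Purcell, \emph{Right-angled polyhedra and alternating links}, Algebr. Geom. Topol. \textbf{22} (2022), 739--784.

\bibitem{Frigerio} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, American Mathematical Society, 2017.

\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem{Hatcher} A.~Hatcher, \emph{Notes on basic 3-manifold topology}, Cornell University.

\bibitem{He} Z.-X. He, \emph{Rigidity of infinite disk patterns}, Ann. of Math. \textbf{149} (1999), 1--33.

\bibitem{Inoue} T.~Inoue, \emph{Organizing volumes of right-angled hyperbolic polyhedra}, Algebr. Geom. Topol. \textbf{8} (2008), 1523--1565.

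\bibitem{Lackenby} M.~Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{Lickorish} W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Springer, 1997.

\bibitem{Lyons} R.~Lyons, \emph{Asymptotic enumeration of spanning trees}, Combin. Probab. Comput. \textbf{14} (2005), 491--522.

\bibitem{MenascoPoly} W.~Menasco, \emph{Polyhedra representation of link complements}, Contemp. Math. \textbf{20} (1983), 305--325.

\bibitem{Menasco} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Milizia} F.~Milizia, \emph{Simplicial maps between spheres and Davis' manifolds with positive simplicial volume}, arXiv:2409.08336.

\bibitem{ShrockWu} R.~Shrock and F.~Y. Wu, \emph{Spanning trees on graphs and lattices in $d$ dimensions}, J. Phys. A \textbf{33} (2000), 3881--3902.

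\bibitem{Soma} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980, Chapter~6.

\bibitem{Wise} D.~T. Wise, \emph{Subgroup separability of the figure 8 knot group}, Topology \textbf{45} (2006), 421--463.

\end{thebibliography}

\end{document}
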